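\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bp}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\begin{center}
{\LARGE\bf Partial positivity of mean curvature\\[1mm] and rational dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.} In this paper, we show that the dimension of the fibres of the maximal rationally connected fibration is determined by curvature. A compact K\"ahler $n$-fold has rational dimension at least $n-k+1$ if and only if its tangent bundle carries a metric with $k$-positive mean curvature. This is a converse to a theorem of Heier and Wong, previously known for $k=1$ and $k=n$. More generally, the rational dimension is the only obstruction to any open, monotone and scale invariant condition on the eigenvalues of the mean curvature, convex or not. The proof rests on an existence criterion for arbitrary holomorphic bundles over Gauduchon manifolds: an open monotone condition can be met if and only if its convex hull contains the normalized Harder--Narasimhan type.

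\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 53C07, 53C55, 14M22, 32J27

\noindent{\bf Keywords and phrases.} Mean curvature, Harder--Narasimhan type, rational dimension, balanced metric

\section{Introduction}

Positive curvature forces a compact K\"ahler manifold to contain rational curves. Positive Ricci curvature gives rational connectedness (\cite{Cam92,KMM}), while positive total scalar curvature gives uniruledness (\cite{HW12,Ou}). Between these two properties lies a scale, measured by the fibre dimension of the maximal rationally connected fibration. Our aim is to characterize every step of this scale by a curvature condition.

All manifolds in this paper are connected and of dimension $n\geq2$. Let $(E,H)$ be a Hermitian holomorphic vector bundle of rank $r$ over a Hermitian manifold $(M,\omega)$, with Chern curvature $F_H$. Its \emph{mean curvature} is the endomorphism
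\[
\Phi_H=\ii\Lambda_\omega F_H .
\]
We list the eigenvalues of $\Phi_H$ as $\lambda_1\geq\dots\geq\lambda_r$ and write $\lambda(H,\omega)=(\lambda_1,\dots,\lambda_r)$. For $x\in\R^r$, let $S_p(x)$ be the sum of the $p$ smallest entries of $x$. The mean curvature is \emph{$k$-positive} if $S_k(\lambda(H,\omega))>0$ at every point. If $\omega$ is K\"ahler and $H$ is the induced metric on $T^{1,0}M$, then $\Phi_H$ is the Ricci tensor.

A compact K\"ahler manifold $X$ has a maximal rationally connected (MRC) fibration $\pi:X\dashrightarrow Z$ (\cite{Cam92,Cam04,KMM}). The number
\[
\rd(X)=\dim X-\dim Z
\]
is its \emph{rational dimension}. Thus $\rd(X)\geq1$ means that $X$ is uniruled, and $\rd(X)=n$ means that $X$ is projective and rationally connected.

Heier and Wong (\cite{HW20}) proved that a projective manifold carrying a K\"ahler metric of $k$-positive Ricci curvature has $\rd(X)\geq n-k+1$. Related lower bounds under other curvature assumptions can be found in \cite{CDP,Ya18,SZZ}. It is natural to ask for a converse: does the inequality $\rd(X)\geq n-k+1$ always come from a metric with $k$-positive mean curvature?

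The answer is known at the two ends. For $k=n$, Yang (\cite{Ya19}) showed that a Hermitian metric of positive Chern scalar curvature exists exactly when $K_X$ is not pseudoeffective. By \cite{BDPP,Ou}, this is equivalent to uniruledness. For $k=1$, Li, Zhang and Zhang (\cite[Theorem 1.7]{LZZ}) showed that rational connectedness is equivalent to the existence of a metric with positive mean curvature, answering a question of Demailly and Yang. Recent work treats the prescription of positive mean curvature (\cite{WYY,FWYY}), and the borderline case of nonpositive mean curvature together with its relation to non-uniruledness (\cite{ZZ}). As far as we know, the converse has remained open for $1<k<n$. We prove it for all $k$.

\begin{thm}\label{kpos}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $1\leq k\leq n$. The following are equivalent:
\begin{enumerate}
\item $\rd(X)\geq n-k+1$;
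\item there are a balanced metric $\omega$ on $X$ and a Hermitian metric $H$ on $T^{1,0}X$ with $k$-positive mean curvature;
\item there are a Hermitian metric $\omega$ on $X$ and a Hermitian metric on $\wedge^kT^{1,0}X$ with positive mean curvature.
\end{enumerate}
\end{thm}

Here \emph{balanced} means $d\omega^{n-1}=0$. The condition of $k$-positivity is only one of many ways to interpolate between positive trace and positive definiteness. We treat all of them at once.

\begin{defn}
A nonempty open set $U\subset\R^r$ is \emph{admissible} if it is invariant under permutations of the coordinates and $U+[0,\infty)^r\subset U$. It is an \emph{admissible cone} if in addition $tU=U$ for all $t>0$. We write $\lambda(H,\omega)\in U$ when this holds at every point of the manifold.
\end{defn}

We do not assume that $U$ is convex. Its convex hull $\conv U$ is again admissible. Put
\[
\one=(1,\dots,1),\qquad e_d=(\underbrace{1,\dots,1}_{d},0,\dots,0).
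\]

\begin{thm}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and rational dimension $d$, and let $U\subset\R^n$ be an admissible cone. There exist Hermitian metrics $\omega$ on $X$ and $H$ on $T^{1,0}X$ with $\lambda(H,\omega)\in U$ if and only if
\[
e_d\in\conv U .
\]
In that case $\omega$ can be taken balanced.
\end{thm}

Theorem \ref{main} follows from a statement about arbitrary bundles. Suppose $M$ is compact and $\omega$ is Gauduchon, that is, $\partial\bp\omega^{n-1}=0$. Every conformal class contains such a metric (\cite{Gau}). The degree of a torsion-free sheaf $\mathcal F$ is
\[
\deg_\omega\mathcal F=\int_M c_1(\det\mathcal F)\wedge\frac{\omega^{n-1}}{(n-1)!},
\]
and its slope is $\deg_\omega\mathcal F/\rank\mathcal F$. A holomorphic bundle $E$ has a Harder--Narasimhan filtration (\cite{Bru}). Listing the slope of each graded piece as many times as its rank gives the Harder--Narasimhan type $\mu(E,\omega)=(\mu_1\geq\dots\geq\mu_r)$. We normalize it by
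\[
\nu(E,\omega)=\frac{2\pi}{\Vol(M,\omega)}\,\mu(E,\omega).
\]

\begin{thm}\label{bundle}
Let $E$ be a holomorphic vector bundle of rank $r$ over a compact Gauduchon manifold $(M,\omega)$, and let $U\subset\R^r$ be admissible. Then $E$ carries a Hermitian metric $H$ with $\lambda(H,\omega)\in U$ if and only if
\[
\nu(E,\omega)\in\conv U .
\]
\end{thm}

The case $U=(t,\infty)^r$ is \cite[Theorems 1.4 and 1.5]{LZZ}. For convex $U$, we use the $L^p$-approximation theorem and the conformal argument of that paper. For general $U$, we add a rapidly oscillating perturbation of the metric. The passage to a convex hull by oscillation is a classical idea in the theory of relaxation (see \cite{Tar}).

We give two further descriptions of the rational dimension. The first counts positive eigenvalues.

\begin{thm}\label{count}
Let $X$ be a compact K\"ahler manifold of dimension $n$, let $1\leq j\leq n$ and let $0<\delta\leq 1/n$. Then $\rd(X)\geq j$ if and only if there are Hermitian metrics $\omega$ on $X$ and $H$ on $T^{1,0}X$ such that
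\[
\lambda_j>0\quad\text{and}\quad\lambda_n>-\delta\lambda_j
\]
at every point.
\end{thm}

The lower bound on $\lambda_n$ cannot be dropped, because a count of positive eigenvalues alone carries almost no information.

\begin{cor}\label{flex}
Let $E$ be any holomorphic vector bundle of rank $r\geq2$ over a compact Hermitian manifold $(M,\omega)$. Then $E$ has a metric whose mean curvature has at least $r-1$ positive eigenvalues at every point.
\end{cor}

The second description is by an equation. Let $\sigma_j$ be the $j$-th elementary symmetric polynomial and let
\[
\Gamma_j=\{x\in\R^n:\ \sigma_1(x)>0,\dots,\sigma_j(x)>0\}
\]
be the G\aa rding cone.

\begin{thm}\label{sigma}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $1\leq j\leq n$. Then $\rd(X)\geq j$ if and only if there are a balanced metric $\omega$ on $X$ and a Hermitian metric $H$ on $T^{1,0}X$ with
\[
\sigma_j(\lambda(H,\omega))\equiv1,\qquad \lambda(H,\omega)\in\Gamma_j .
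\]
\end{thm}

\begin{rem}
The implications from curvature to rational dimension follow the method of \cite{HW20,CDP}, with Ou's theorem \cite{Ou} covering the non-projective case. The new content lies in the existence statements. As in \cite{LZZ}, the metrics $\omega$ and $H$ are independent. We do not claim that $H$ can be chosen to be the metric induced by $\omega$, or that $\omega$ can be chosen K\"ahler.

The K\"ahler assumption on $X$ is needed. On a Hopf manifold, the metric $|z|^{-2}\sum\ii\,dz^\alpha\wedge d\bar z^\alpha$ has mean curvature $(n-1)\Id$, and there are no rational curves.
\end{rem}

The paper is arranged as follows. Theorem \ref{bundle} is proved in Section 2, and Theorem \ref{main} in Section 3. Section 4 contains the proofs of Theorems \ref{kpos}, \ref{count}, \ref{sigma} and Corollary \ref{flex}.

\section{The existence of metrics with admissible mean curvature}

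Throughout this section $(M,\omega)$ is a compact Gauduchon manifold, $dV=\omega^n/n!$, and $E$ is a holomorphic bundle of rank $r$. We first show that the condition in Theorem \ref{bundle} is necessary. We then construct a metric whose eigenvalues lie in $\conv U$, and finally move them into $U$.

We use three standard facts.

First, let $\mathcal S\subset E$ be a saturated subsheaf of rank $s$. The Chern--Weil formula (\cite{Kob,Bru}) gives, for every metric $H$,
\begin{equation}\label{CWsub}
2\pi\deg_\omega\mathcal S\leq\int_M(\lambda_1+\dots+\lambda_s)\,dV,
\end{equation}
with equality for $\mathcal S=E$. Hence every torsion-free quotient $\mathcal Q$ of rank $p$ satisfies
\begin{equation}\label{CWquot}
2\pi\deg_\omega\mathcal Q\geq\int_M S_p(\lambda(H,\omega))\,dV .
\end{equation}

Second, for a smooth real function $u$, the equation $\ii\Lambda_\omega\partial\bp f=u$ has a smooth real solution if and only if $\int_Mu\,dV=0$ (\cite{Gau}). Moreover,
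\begin{equation}\label{conf}
\Phi_{e^fH}=\Phi_H-(\ii\Lambda_\omega\partial\bp f)\Id .
\end{equation}

Third, by Weyl's inequalities, the ordered eigenvalues of a Hermitian matrix are monotone and Lipschitz functions of the matrix. We write $\lambda(A)$ for the ordered eigenvalues of $A$. If $U$ is admissible, $\lambda(A)\in U$ and $A'\geq A$, then $\lambda(A')\in U$.

\subsection{The necessary condition}

The next lemma is a standard fact about majorization.

\begin{lem}\label{order}
Let $C\subset\R^r$ be admissible and convex. If $y\in C$ and $S_p(x)\geq S_p(y)$ for $1\leq p\leq r$, then $x\in C$.
\end{lem}

\begin{proof}
Suppose $x\notin C$. Since $C$ is open and convex, there is $a\in\R^r$ with $a\cdot z>a\cdot x$ for all $z\in C$. Since $C+[0,\infty)^r\subset C$, the entries of $a$ are nonnegative. List them as $b_1\geq\dots\geq b_r$, and put $b_{r+1}=0$. By the rearrangement inequality, the minimum of $a\cdot z'$ over all permutations $z'$ of a vector $z$ equals
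\[
m(z)=\sum_{p=1}^r(b_p-b_{p+1})S_p(z).
\]
Therefore $a\cdot x\geq m(x)\geq m(y)$. All permutations of $y$ lie in $C$, so $m(y)>a\cdot x$. This is a contradiction.
\end{proof}

\begin{lem}\label{polygon}
Let $y\in\R^r$. Suppose that every nonzero torsion-free quotient $\mathcal Q$ of $E$ satisfies $\deg_\omega\mathcal Q\geq S_{\rank\mathcal Q}(y)$. Then $S_p(\mu(E,\omega))\geq S_p(y)$ for all $p$.
\end{lem}

\begin{proof}
Set $S_0=0$. If $p$ is the rank of the quotient of $E$ by a term of the Harder--Narasimhan filtration, then $S_p(\mu(E,\omega))$ is the degree of that quotient. So the inequality holds for such $p$. Between two consecutive such values, $p\mapsto S_p(\mu(E,\omega))$ is affine, whereas $p\mapsto S_p(y)$ is convex.
\end{proof}

For a metric $H$, let
\[
\bar\lambda=\frac1{\Vol(M,\omega)}\int_M\lambda(H,\omega)\,dV .
\]
Its entries are again in decreasing order, so $S_p(\bar\lambda)$ is the mean value of $S_p(\lambda(H,\omega))$. If $\lambda(H,\omega)\in U$, then $\bar\lambda\in\conv U$.

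\begin{prop}\label{nec}
If $U$ is admissible and $\lambda(H,\omega)\in U$, then $\nu(E,\omega)\in\conv U$.
\end{prop}

\begin{proof}
By \eqref{CWquot}, Lemma \ref{polygon} applies to $y=\frac{\Vol(M,\omega)}{2\pi}\bar\lambda$. It gives $S_p(\nu(E,\omega))\geq S_p(\bar\lambda)$ for all $p$. Now apply Lemma \ref{order}.
\end{proof}

\subsection{Convex conditions}

Fix a metric $K$ on $E$ for which $\operatorname{tr}\Phi_K$ is a constant $rc_E$. Such a metric exists by \eqref{conf}. For $\varepsilon>0$, the perturbed equation of Uhlenbeck and Yau (\cite{UY})
\begin{equation}\label{UY}
\Phi_H-c_E\Id+\varepsilon\log(K^{-1}H)=0
\end{equation}
has a smooth solution $H_\varepsilon$ (see \cite[Lemma 2.1]{LZZ}). Let $\pi_\alpha$ be the $K$-orthogonal projection onto the $\alpha$-th term of the Harder--Narasimhan filtration, and let $m_\alpha$ be the slope of the $\alpha$-th graded piece. Put
\[
\Psi_{HN}=\frac{2\pi}{\Vol(M,\omega)}\sum_\alpha m_\alpha(\pi_\alpha-\pi_{\alpha-1}).
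\]
Almost everywhere, $\Psi_{HN}$ is $K$-self-adjoint with eigenvalues $\nu(E,\omega)$.

\begin{thm}[{\cite[Theorem 1.3]{LZZ}}]\label{LZZ}
There is a sequence $\varepsilon_i\to0$ such that $\Phi_{H_{\varepsilon_i}}\to\Psi_{HN}$ in $L^p(K)$ for every finite $p$.
\end{thm}

Equation \eqref{UY} shows that $\Phi_{H_\varepsilon}$ is also $K$-self-adjoint. Weyl's inequalities therefore give
\begin{equation}\label{L1}
\int_M|\lambda(H_{\varepsilon_i},\omega)-\nu(E,\omega)|\,dV\longrightarrow0 .
\end{equation}

\begin{prop}\label{convex}
Let $C$ be admissible and convex. If $\nu(E,\omega)\in C$, there is a metric $H$ with $\lambda(H,\omega)\in C$.
\end{prop}

\begin{proof}
We may assume $C\neq\R^r$. Define
\begin{equation}\label{tau}
\tau(x)=\sup\{t\in\R:\ x-t\one\in C\}.
\end{equation}
This number is finite, because $C$ is nonempty, is not all of $\R^r$, and contains every vector that dominates one of its points. The same monotonicity and the openness of $C$ give
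\[
C=\{\tau>0\},\qquad \tau(x+t\one)=\tau(x)+t,\qquad |\tau(x)-\tau(y)|\leq\max_i|x_i-y_i| .
\]
By \eqref{L1}, the mean value of $\tau(\lambda(H_{\varepsilon_i},\omega))$ tends to $\tau(\nu(E,\omega))>0$. So there is a metric $H'$ for which the continuous function $\tau(\lambda(H',\omega))$ has positive mean value.

Choose a smooth function $u<\tau(\lambda(H',\omega))$ with mean value $\bar u>0$, and solve $\ii\Lambda_\omega\partial\bp f=u-\bar u$. For $H=e^fH'$, formula \eqref{conf} gives
\[
\tau(\lambda(H,\omega))=\tau(\lambda(H',\omega))-u+\bar u>0 .\qedhere
\]
\end{proof}

\subsection{Removing the convexity}

Fix a metric $H_0$ on $E$ and write $\Phi_0=\Phi_{H_0}$. In this subsection, adjoints, norms and inequalities between endomorphisms refer to $H_0$.

The first lemma says that a bounded perturbation of $\Phi_0$ which is small only in the weak sense is uniformly close to an actual mean curvature.

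\begin{lem}\label{realize}
Let $\Psi_k$ be smooth Hermitian endomorphisms of $E$ that are uniformly bounded and converge to $\Phi_0$ in the sense of distributions. Then, for large $k$, there are smooth metrics $H_k$ such that
\[
\sup_M|\lambda(H_k,\omega)-\lambda(\Psi_k)|\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $\partial_0$ be the $(1,0)$-part of the Chern connection of $H_0$, acting on endomorphisms. Set
\[
Ps=\frac{\ii}{2}\Lambda_\omega(\bp\partial_0-\partial_0\bp)s .
\]
The operator $P$ preserves Hermitian endomorphisms. Since $(\bp\partial_0+\partial_0\bp)s=[F_{H_0},s]$, we have
\begin{equation}\label{Pform}
\ii\Lambda_\omega\bp\partial_0s=Ps+\tfrac12[\Phi_0,s].
\end{equation}
The principal part of $P$ is $-g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ times the identity. Fix $p>2n$. By G\aa rding's inequality and elliptic regularity, there is a constant $c>0$ for which $P+c:W^{2,p}\to L^p$ is an isomorphism on Hermitian endomorphisms. Define
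\[
s_k=(P+c)^{-1}(\Psi_k-\Phi_0).
\]
Each $s_k$ is smooth. As $\Psi_k-\Phi_0\to0$ weakly in $L^p$, we have $s_k\to0$ weakly in $W^{2,p}$. The embedding $W^{2,p}\subset C^1$ is compact, so $s_k\to0$ in $C^1$.

For large $k$, the endomorphism $h_k=\Id+s_k$ is positive. Let $H_k=H_0(h_k\,\cdot,\cdot)$. From $F_{H_k}=F_{H_0}+\bp(h_k^{-1}\partial_0h_k)$ and \eqref{Pform} we obtain
\begin{align*}
\Phi_{H_k}={}&\Phi_0+h_k^{-1}\big(\Psi_k-\Phi_0-cs_k+\tfrac12[\Phi_0,s_k]\big)\\
&-\ii\Lambda_\omega\big(h_k^{-1}\,\bp s_k\,h_k^{-1}\wedge\partial_0s_k\big).
\end{align*}
No second derivatives of $s_k$ remain on the right. Since the $\Psi_k$ are uniformly bounded, it follows that $\Phi_{H_k}-\Psi_k\to0$ uniformly.

The endomorphism $h_k^{1/2}\Phi_{H_k}h_k^{-1/2}$ is $H_0$-Hermitian and has eigenvalues $\lambda(H_k,\omega)$. Its difference from $\Psi_k$ also tends to zero uniformly. Weyl's inequalities finish the proof.
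\end{proof}

\begin{lem}\label{oscillate}
Let $U$ be admissible and suppose $\lambda(H_0,\omega)\in\conv U$. Then there are $\delta>0$ and a sequence $\Psi_k$ as in Lemma \ref{realize} such that $\lambda(\Psi_k)-\delta\one\in U$ at every point.
\end{lem}

\begin{proof}
We first write $\Phi_0$ as a convex combination. Fix $x\in M$ and a unitary basis of $E_x$ that diagonalizes $\Phi_0(x)$. By assumption,
\[
\Phi_0(x)=\sum_jt_jB_j(x),\qquad t_j>0,\quad\sum_jt_j=1,
\]
for finitely many diagonal matrices $B_j(x)$ with $\lambda(B_j(x))\in U$. Extend the $B_j(x)$ to smooth Hermitian endomorphisms $B_j$ of $E$, and put
\[
A_j=B_j+\Phi_0-\sum_lt_lB_l .
\]
Then $\sum_jt_jA_j=\Phi_0$ on $M$, and $\lambda(A_j)\in U$ near $x$.

A partition of unity now gives smooth functions $\theta_1,\dots,\theta_N\geq0$ and smooth Hermitian endomorphisms $A_1,\dots,A_N$ with
\[
\sum_a\theta_a=1,\qquad\sum_a\theta_aA_a=\Phi_0,\qquad\lambda(A_a)\in U\ \text{ on }\supp\theta_a .
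\]
By compactness, there are $\delta>0$ and open sets $V_a\supset\supp\theta_a$ such that $\lambda(A_a)-\delta\one\in U$ on $V_a$. Choose a constant $L$ so large that $(L-\delta)\one\in U$ and $L\Id\geq A_a$ on $M$ for every $a$.

Next we replace the $\theta_a$ by functions with disjoint supports. Divide $M$ into finitely many disjoint Borel sets $D$ of diameter less than $1/k$. For large $k$, every $D$ that meets $\supp\theta_a$ lies in $V_a$. Divide each $D$ into Borel sets $D_1,\dots,D_N$ with
\[
\Vol(D_a)=\int_D\theta_a\,dV,
\]
taking $D_a$ empty when this integral is zero. (If $D$ has volume zero, discard it.) Let $Y_{a,k}\subset V_a$ be the union of the sets $D_a$ over all $D$. Testing against a continuous function shows that the characteristic function of $Y_{a,k}$ converges weakly to $\theta_a$.

Choose compact sets $Y'_{a,k}\subset Y_{a,k}$ with $\Vol(Y_{a,k}\setminus Y'_{a,k})<1/k$. For fixed $k$ they are pairwise disjoint. So there are smooth functions $\chi_{a,k}:M\to[0,1]$, with pairwise disjoint supports, such that $\supp\chi_{a,k}\subset V_a$ and $\chi_{a,k}=1$ on $Y'_{a,k}$. The function $\chi_{a,k}$ agrees with the characteristic function of $Y_{a,k}$ outside a set of volume at most $N/k$. Hence $\chi_{a,k}\to\theta_a$ weakly.

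Define
\[
\Psi_k=\sum_a\chi_{a,k}A_a+\Big(1-\sum_a\chi_{a,k}\Big)L\Id .
\]
These endomorphisms are uniformly bounded and converge weakly to $\sum_a\theta_aA_a=\Phi_0$. At any point, at most one $\chi_{a,k}$ is nonzero. If none is, then $\Psi_k=L\Id$. If $\chi_{a,k}\neq0$, then the point lies in $V_a$ and $\Psi_k\geq A_a$ there. In both cases $\lambda(\Psi_k)-\delta\one\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Necessity is Proposition \ref{nec}. Suppose $\nu(E,\omega)\in\conv U$. Proposition \ref{convex} gives $H_0$ with $\lambda(H_0,\omega)\in\conv U$. Take $\delta$ and $\Psi_k$ from Lemma \ref{oscillate}, and $H_k$ from Lemma \ref{realize}. For large $k$, every entry of $\lambda(H_k,\omega)$ exceeds the corresponding entry of $\lambda(\Psi_k)-\delta\one$ at every point. Hence $\lambda(H_k,\omega)\in U$.
\end{proof}

\section{Admissible cones and rational dimension}

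Let $X$ be a compact K\"ahler manifold of dimension $n$. Write $T=T^{1,0}X$, $d=\rd(X)$ and $m=n-d$. We need the following known results.

\begin{enumerate}
\item[(a)] The MRC fibration $\pi:X\dashrightarrow Z$ is dominant and almost holomorphic, and $Z$ can be taken to be a compact K\"ahler manifold. A general fibre is a rationally connected projective manifold of dimension $d$, and $Z$ is not uniruled (\cite{Cam92,Cam04,KMM,GHS}).
\item[(b)] A compact K\"ahler manifold that is not uniruled has pseudoeffective canonical bundle (\cite[Theorem 1.1]{Ou}; see \cite{BDPP} for the projective case).
\item[(c)] A rationally connected projective manifold $F$ of positive dimension admits a map $f:\PP^1\to F$ such that $f^*T^{1,0}F$ is ample (\cite{KMM}).
\item[(d)] Every smooth strictly positive $(n-1,n-1)$-form is the $(n-1)$-th power of a unique Hermitian metric (\cite{Mi}).
\end{enumerate}

The obstruction in Theorem \ref{main} comes from the base $Z$, as in \cite{CDP,HW20}.

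\begin{lem}\label{conormal}
Suppose $m\geq1$. There is a saturated subsheaf $\mathcal N\subset T^*$ of rank $m$ such that $\deg_\omega\mathcal N\geq0$ for every Gauduchon metric $\omega$. Consequently, for every such $\omega$ and every metric $H$ on $T$,
\begin{equation}\label{obstruction}
\int_XS_m(\lambda(H,\omega))\,dV\leq0 .
\end{equation}
\end{lem}

\begin{proof}
The map $\pi$ is holomorphic on an open set $X^\circ$ whose complement is analytic of codimension at least two. Let $\mathcal N$ be the saturated subsheaf of $T^*$ that agrees generically with the image of $\pi^*\Omega^1_Z$. On $X^\circ$, the differential of $\pi$ induces a nonzero map $\pi^*K_Z\to\det\mathcal N$. So $\det\mathcal N$ is the tensor product of $\pi^*K_Z$ with the line bundle of an effective divisor there.

By (a) and (b), $K_Z$ has a singular metric with plurisubharmonic weights. Hence so does $\det\mathcal N|_{X^\circ}$. Plurisubharmonic functions extend across analytic sets of codimension at least two, so $\det\mathcal N$ is pseudoeffective. Pairing its curvature current with $\omega^{n-1}$ gives $\deg_\omega\mathcal N\geq0$.

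The mean curvature of the dual metric on $T^*$ has eigenvalues $-\lambda_n\geq\dots\geq-\lambda_1$. Thus \eqref{CWsub}, applied to $\mathcal N\subset T^*$, gives \eqref{obstruction}.
\end{proof}

For the converse, we concentrate a balanced metric on a family of rational curves in the fibres of $\pi$. Balanced representatives of movable curve classes go back to Toma (\cite{Tom}), and a perturbed curve class is used for $d=n$ in \cite{LZZ}. For $d<n$, the minimal slope need not be positive, and we have to estimate the whole Harder--Narasimhan type. The construction below is direct and does not need $X$ to be projective.

\begin{prop}\label{balanced}
Suppose $d\geq1$. There are a constant $B\geq0$ and balanced metrics $\omega_\varepsilon$, for $\varepsilon>0$, such that
\begin{equation}\label{type}
S_p(\mu(T,\omega_\varepsilon))\geq S_p(e_d-\varepsilon B\one),\qquad1\leq p\leq n .
\end{equation}
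\end{prop}

\begin{proof}
Let $F$ be a general fibre of $\pi$. Then $\pi$ is a holomorphic submersion near $F$, so the normal bundle of $F$ is trivial. Take $f:\PP^1\to F$ as in (c). The bundle $f^*T$ is an extension of $\mathcal O^{\oplus m}$ by an ample bundle, and such an extension splits on $\PP^1$. Thus
\[
f^*T\cong\mathcal O(a_1)\oplus\dots\oplus\mathcal O(a_d)\oplus\mathcal O^{\oplus m},\qquad a_i\geq1 .
\]
Since $H^1(\PP^1,f^*T)=0$, the space of holomorphic maps $\PP^1\to X$ is smooth at $f$, with tangent space $H^0(\PP^1,f^*T)$. Let $W$ be a small ball around $f$ in this space, and write $f_w$ for the map corresponding to $w\in W$. After shrinking $W$, the following two properties hold.
\begin{itemize}
\item The evaluation map $\operatorname{ev}:\PP^1\times W\to X$ is a submersion, because $f^*T$ is globally generated.
\item Each $f_w^*T$ is a sum of line bundles of nonnegative degree, at most $m$ of which are trivial. This follows from the upper semicontinuity of $h^1(f_w^*T(-1))$ and $h^0(f_w^*T^*)$.
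\end{itemize}

Choose a smooth nonnegative form $\eta$ of top degree on $W$, with compact support and total integral $1$. Define a current $\Theta=\operatorname{ev}_*(\operatorname{pr}_W^*\eta)$, so that
\[
\int_X\Theta\wedge\beta=\int_W\Big(\int_{\PP^1}f_w^*\beta\Big)\,\eta(w)
\]
for every smooth $2$-form $\beta$. This formula shows that $\Theta$ is closed, positive and of bidegree $(n-1,n-1)$. It is smooth, being the direct image of a compactly supported smooth form under a submersion.

Fix a K\"ahler metric $\omega_0$. By (d), the equation
\[
\frac{\omega_\varepsilon^{n-1}}{(n-1)!}=\Theta+\varepsilon\frac{\omega_0^{n-1}}{(n-1)!}
\]
defines a balanced metric $\omega_\varepsilon$.

Let $\mathcal Q$ be a torsion-free quotient of $T$ of rank $p\geq1$. All the maps $f_w$ are homotopic, so for any $w\in W$,
\begin{equation}\label{degsum}
\deg_{\omega_\varepsilon}\mathcal Q=\deg(f_w^*\det\mathcal Q)+\varepsilon\deg_{\omega_0}\mathcal Q .
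\end{equation}
The natural map $\wedge^pT\to\det\mathcal Q$ is surjective outside a proper analytic subset. The image of $\operatorname{ev}$ is open, so we can choose $w$ such that $f_w(\PP^1)$ is not contained in that subset. Then some line summand of $\wedge^pf_w^*T$ maps nontrivially to $f_w^*\det\mathcal Q$. Every such summand has degree at least $\max\{0,p-m\}=S_p(e_d)$. Hence
\[
\deg(f_w^*\det\mathcal Q)\geq S_p(e_d).
\]
Applying \eqref{CWquot} to $\omega_0$ and one fixed metric on $T$ gives $B\geq0$, independent of $\mathcal Q$, with $\deg_{\omega_0}\mathcal Q\geq-Bp$. By \eqref{degsum},
\[
\deg_{\omega_\varepsilon}\mathcal Q\geq S_p(e_d)-\varepsilon Bp=S_p(e_d-\varepsilon B\one).
\]
Lemma \ref{polygon} now gives \eqref{type}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $C=\conv U$. It is a convex admissible cone.

Suppose $\lambda(H,\omega)\in U$. A conformal change of $\omega$ multiplies $\lambda(H,\omega)$ by a positive function, so we may assume that $\omega$ is Gauduchon. The mean vector $\bar\lambda$ lies in $C$. Choose $A>\max\{\bar\lambda_1,0\}$. We claim that
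\begin{equation}\label{compare}
S_p(\bar\lambda)\leq A\max\{0,p-m\}=S_p(Ae_d),\qquad1\leq p\leq n .
\end{equation}
By \eqref{obstruction} we have $S_m(\bar\lambda)\leq0$; for $m=0$ this is the convention $S_0=0$. If $p\leq m$, then $S_p(\bar\lambda)/p\leq S_m(\bar\lambda)/m\leq0$. If $p>m$, then $S_p(\bar\lambda)\leq S_m(\bar\lambda)+(p-m)A$. This proves \eqref{compare}. Lemma \ref{order} gives $Ae_d\in C$, and so $e_d\in C$.

Conversely, suppose $e_d\in C$. If $d=0$, the open cone $C$ contains the origin and is all of $\R^n$. Theorem \ref{bundle} then applies to any K\"ahler metric.

If $d\geq1$, choose $\varepsilon>0$ so small that $e_d-\varepsilon B\one\in C$. Proposition \ref{balanced} and Lemma \ref{order} give $\mu(T,\omega_\varepsilon)\in C$. As $C$ is a cone, also $\nu(T,\omega_\varepsilon)\in C$. A balanced metric is Gauduchon, so Theorem \ref{bundle} provides $H$ with $\lambda(H,\omega_\varepsilon)\in U$.
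\end{proof}

Since the rational dimension is a bimeromorphic invariant, we obtain the following.

\begin{cor}
For each admissible cone $U$, the existence of metrics with $\lambda(H,\omega)\in U$ on the tangent bundle is a bimeromorphic invariant of compact K\"ahler manifolds.
\end{cor}

\section{Some applications}

We keep the notation $T$, $d$ and $m=n-d$ of Section 3.

\subsection{A proof of Theorem \ref{kpos}}

The function $S_k$ is a minimum of linear functions with nonnegative coefficients. Hence $\{S_k>0\}$ is a convex admissible cone. It contains $e_d$ exactly when $k>m$, that is, when $d\geq n-k+1$. So $(1)\Rightarrow(2)$ follows from Theorem \ref{main}.

The eigenvalues of the mean curvature of $\wedge^kH$ are the sums of $k$ eigenvalues of $\Phi_H$. This gives $(2)\Rightarrow(3)$.

Assume (3). After a conformal change, $\omega$ is Gauduchon. The dual bundle $\wedge^kT^*$ has negative mean curvature, so by \eqref{CWsub} all its nonzero subsheaves have negative degree. Suppose $m\geq k$, and let $\mathcal N$ be as in Lemma \ref{conormal}. Then $(\wedge^k\mathcal N)^{**}$ is a nonzero subsheaf of $\wedge^kT^*$ of degree
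\[
\binom{m-1}{k-1}\deg_\omega\mathcal N\geq0 .
\]
This is a contradiction. Hence $m<k$, which is (1). \qed

\subsection{Counting positive eigenvalues}

For $x\in\R^r$, write $x_{(1)}\geq\dots\geq x_{(r)}$ for its ordered entries.

\begin{proof}[Proof of Theorem \ref{count}]
Consider the admissible cone
\[
U=\{x\in\R^n:\ x_{(n)}+\delta x_{(j)}>0\}.
\]
On $U$ we have $(1+\delta)x_{(j)}\geq x_{(n)}+\delta x_{(j)}>0$. So the two inequalities of the theorem say precisely that $\lambda(H,\omega)\in U$.

If $j\leq d$, then $e_d\in U$, and Theorem \ref{main} provides the metrics.

If $j>d$, then $x_{(j)}$ is one of the $m$ smallest entries of $x$. For $x\in U$ we get
\[
S_m(x)\geq x_{(j)}+(m-1)x_{(n)}\geq\big(1-(m-1)\delta\big)x_{(j)}>0 .
\]
Thus $\conv U$ lies in the convex set $\{S_m>0\}$, which does not contain $e_d$. By Theorem \ref{main}, no such metrics exist.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flex}]
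The conclusion is unaffected by conformal changes of $\omega$, so we may assume that $\omega$ is Gauduchon. The admissible set $U=\{x_{(r-1)}>0\}$ contains every permutation of $(1,\dots,1,-t)$, for every $t$. The average of these permutations is $\frac{r-1-t}{r}\one$. Letting $t\to\infty$ and using monotonicity, we find $\conv U=\R^r$. Now apply Theorem \ref{bundle}.
\end{proof}

\subsection{The $\sigma_j$-equation}

Recall from \cite{CNS} that $\Gamma_j$ is a convex admissible cone and that $\sigma_j=0$ on its boundary.

\begin{proof}[Proof of Theorem \ref{sigma}]
We have $\sigma_i(e_d)=\binom di$, so $e_d\in\Gamma_j$ if and only if $j\leq d$. By Theorem \ref{main}, a solution can exist only if $j\leq d$.

Suppose $j\leq d$. Theorem \ref{main} gives a balanced metric $\omega$ and a metric $H'$ with $\lambda:=\lambda(H',\omega)\in\Gamma_j$. Let $\tau$ be the function \eqref{tau} for $C=\Gamma_j$, so that $\tau(\lambda)>0$ on $X$. At each point, $\lambda+t\one\in\Gamma_j$ exactly when $t>-\tau(\lambda)$. On this interval,
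\[
\frac{d}{dt}\sigma_j(\lambda+t\one)=(n-j+1)\,\sigma_{j-1}(\lambda+t\one)>0,
\]
and $\sigma_j(\lambda+t\one)$ increases from $0$ to $\infty$.

For each $c>0$ there is therefore a unique function $t_c>-\tau(\lambda)$ on $X$ with $\sigma_j(\lambda+t_c\one)=c$. The quantity $\sigma_j(\lambda+t\one)$ is a polynomial in $t$ and the entries of $\Phi_{H'}$. By the implicit function theorem, $t_c(x)$ is smooth in $(c,x)$.

As $c\to0$, the function $t_c$ decreases to $-\tau(\lambda)<0$. As $c\to\infty$, it tends to $+\infty$ uniformly. So we can choose $c$ with $\int_Xt_c\,dV=0$. Solve $\ii\Lambda_\omega\partial\bp f=-t_c$ and set $H=e^fH'$. By \eqref{conf},
\[
\lambda(H,\omega)=\lambda+t_c\one\in\Gamma_j,\qquad\sigma_j(\lambda(H,\omega))=c .
\]
Replacing $\omega$ by $c^{1/j}\omega$ makes the constant equal to $1$.
\end{proof}

\end{document}
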